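\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Ga}{\Gamma}
\newcommand{\bu}{\bullet}
\newcommand{\p}{\partial}
\newcommand{\sR}{{\mathsf R}}
\newcommand{\sO}{{\mathsf O}}
\newcommand{\oC}{\overline{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\RG}{\mathcal{RG}raphs}
\newcommand{\ORG}{O\mathcal{RG}raphs}

\begin{document}

\title{Distance functions and the oriented gravity properad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Merkulov's theorem that the oriented gravity properad computes the compactly supported cohomology of the moduli spaces $\cM_{g,m+n}$. The distance to the labelled vertices turns a metric ribbon graph into a ribbon quiver with a height function, and this correspondence is a bijection. Ribbon graphs and reduced ribbon quivers therefore index two cell decompositions of one space. The associated subdivision map is a quasi-isomorphism of dg properads.
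\end{abstract}

\maketitle

\section{\bf Introduction}

In \cite{Me2} S.\ Merkulov constructed a family of dg properads $\ORG_d$, $d\in\Z$, spanned by ribbon quivers, and established two facts about it:
\begin{itemize}
\item[(i)] $\ORG_d$ acts on the dual cyclic Hochschild complex of every $A_\infty$-algebra equipped with a pre-Calabi-Yau extension of degree $d$;
\item[(ii)] $\ORG_{d+1}$ has the same cohomology as the dg properad $\RG_d$ of undirected ribbon graphs studied in \cite{MW,Me1}.
\end{itemize}
Our purpose is to give a simpler proof of (ii), which is the main theorem of that paper.

\subsection{Main Theorem}\label{main}
{\em Let $d\in\Z$ and $m,n\geq 1$. Then
$$
H^\bu(\ORG_{d+1}(m,n))\simeq H^\bu(\RG_d(m,n))\simeq
\prod_{\substack{g\geq 0\\ 2g+m+n\geq 3}} H_c^{\bu-m+d(2g-2+m+n)}(\cM_{g,m+n}),
$$
with the convention that for $m=n=1$ the product has one more factor $\K$, in degree zero.}

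\smallskip

The extra factor is spanned by the unit of the properad, which is not displayed in the formula of \cite{Me2}.

The proof rests on one observation, Lemma \ref{key}. Direct the edges of a metric ribbon graph so that the distance to the labelled vertices decreases along them, inserting a vertex at each local maximum inside an edge. The result is a ribbon quiver, and the distances of its vertices determine the metric. So the space of metric ribbon graphs has a second cell decomposition, and the two complexes in the theorem compute the cohomology of the same space. The old cells have one coordinate per edge and the new cells have one per unlabelled vertex, which accounts for the shift from $d$ to $d+1$.

The proof in \cite{Me2} follows the method of \cite{MWW}. It builds a third dg properad, whose differential involves infinite sums of graphs, and shows that two ideals in it are acyclic. For graphs without ribbon structure there is also Willwacher's original proof \cite{Wi2}, and the approach of \v Zivkovi\'c \cite{Z}, extended to graphs with labelled legs in \cite{AWZ}. The latter checks that a sum over spanning forests is a chain map, and then analyses it through a sequence of auxiliary complexes. Our proof needs no intermediate complex and no explicit chain map. Its only computation with graph differentials is the usual removal of vertices of low valency.

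Cell decompositions of moduli spaces indexed by ribbon quivers are due to Kontsevich, Takeda and Vlassopoulos \cite[\S 7]{KTV}, who work with curves carrying tangent directions at the marked points. The idea of refining the ribbon graph decomposition by the distance to the sinks should be credited to that paper, although we use none of its results. Our contribution is to recognize Merkulov's complex in the compactly supported cochains of such a refinement. The one deep result we quote is Strebel's theorem. It is needed only for the second isomorphism in Theorem \ref{main}, which \cite{Me2} takes from \cite{Co,Me1}.

The argument of \cite{Me2} also shows that the two properads are quasi-isomorphic. After proving the theorem we recover this in an explicit form.

\subsection{Proposition}\label{properad}
{\em There are quasi-isomorphisms of dg properads
$$
\ORG_{d+1}\ \hookleftarrow\ \ORG^{red}_{d+1}\ \stackrel{F}{\longrightarrow}\ \RG_d,
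$$
where the middle term is spanned by the quivers with no univalent and no passing unlabelled vertices, and $F$ sends a quiver to its underlying graph or to zero.}

\smallskip

The map $F$, defined in \S\ref{F}, is the ribbon version of the map in \cite{Z,AWZ}.

\subsection{Some notation}
The ground field $\K$ has characteristic zero, and $H^\bu_c$ is compactly supported cohomology with coefficients in $\K$. By $\cM_{g,k}$ we mean the coarse moduli space of smooth complex curves of genus $g$ with $k$ labelled points. The one-point compactification of a space $Y$ is $Y^+=Y\cup\{\infty\}$.

\section{\bf Reminder on ribbon graphs and ribbon quivers}

\subsection{Generators}\label{gen}
Both complexes in Theorem \ref{main} are products over the genus. We therefore fix $g\geq0$ and $m,n\geq 1$, and put
$$
N:=2g-2+m+n.
$$
All ribbon graphs below are connected, have genus $g$ and have $m$ labelled boundaries. They have a set $S$ of $n$ labelled ({\em white}) vertices, a set $V$ of unlabelled ({\em black}) vertices, and a set $E$ of edges. Euler's formula reads $\#E-\#V=N$. Two kinds occur.
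\begin{itemize}
\item[(i)] A {\em graph} $G$ has undirected edges, and its black vertices are at least trivalent. Graphs span $\RG_d(m,n)$.
\item[(ii)] A {\em quiver} $\Ga$ has directed edges and no closed directed paths. Its white vertices have no outgoing edges, and each black vertex has at least one. Quivers span $\ORG_{d+1}(m,n)$.
\end{itemize}
In a quiver every directed path can be continued until it reaches $S$. A bivalent black vertex of a quiver is either {\em passing} (one edge in, one out) or a {\em bivalent source} (two edges out). A quiver is {\em reduced} if its black vertices are neither univalent nor passing.

An edge of a graph is {\em contractible} if it is not a loop and has a black end. An edge $e\colon a\to b$ of a quiver is {\em contractible} if $\Ga/e$ is a quiver, the merged vertex taking the role of $b$. For black $b$ the only possible obstruction is a closed directed path in $\Ga/e$. For white $b$ it is a second outgoing edge at $a$. Hence:
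\begin{itemize}
\item[($*$)] if $e\colon a\to b$ is not contractible, there is a directed path from $a$ which avoids $e$ and ends at $b$ (for $b$ black) or in $S$ (for $b$ white).
\end{itemize}

\subsection{Degrees and differentials}
A {\em numbering} of a generator consists of total orders on $V$ and on $E$ and, for a graph, a direction on each edge. In $\RG_d$ black vertices have degree $d$, edges have degree $1-d$, and reversing an edge gives the sign $(-1)^d$. In $\ORG_{d+1}$ black vertices have degree $d+1$ and edges have degree $-d$. Reordering acts by Koszul signs. By Euler's formula,
$$
|G|=\#E-dN,\qquad |\Ga|=\#V-dN .
$$

In both properads the differential $\delta$ has two parts. The first attaches a univalent black vertex to a corner, in all possible ways. The second is minus the sum of all splittings of a vertex into an edge $a\to b$. Here $b$ takes the role of the old vertex, while the black vertex $a$ and the new edge come first in the numbering. The first part cancels the splittings in which $a$ is univalent. For graphs, the splittings which create a bivalent black vertex also cancel, in pairs.

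Pair two generators by the signed number of isomorphisms between them. Then $-\delta$ is the transpose of
\begin{equation}\label{d}
\p G=\sum_{e\ \text{contractible}} G/e,\qquad\qquad
\p\Ga=\sum_{\substack{e\ \text{contractible}\\ \text{tail of $e$ not univalent}}}\Ga/e .
\end{equation}
The sign of a term is found by renumbering so that $e$ and its black tail come first, and then deleting both. We write $\sR_d$ and $\sO_{d+1}$ for the chain complexes (\ref{d}). They are finite-dimensional in each degree, and their duals are the genus $g$ parts of $\RG_d(m,n)$ and $\ORG_{d+1}(m,n)$.

The next two lemmas are standard in graph homology (cf.\ \cite{CV,MW} and \cite{Wi1} respectively). We prove them for completeness.

\subsection{Lemma}\label{shift}
{\em There are isomorphisms of complexes $\sR_d\to\sR_0$ and $\sO_{d+1}\to\sO_1$ which raise degrees by $dN$ and multiply each generator by a sign.}

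\begin{proof}
For even $d$ the sign rules are those of $d=0$. For odd $d$ they differ from these by a factor $-1$ for each transposition of black vertices, each transposition of edges, and each reversal of an edge. It suffices to find a sign $\epsilon$ of numbered generators which changes under each of these three moves and is preserved by the contractions in (\ref{d}).

Let $\Ga$ be a numbered graph or quiver. Choose a basis $z_1,\dots,z_N$ of $H_1(\Ga,S;\R)\subset\R^E$ consisting, in this order, of the first $m-1$ boundary cycles, $2g$ cycles forming a symplectic basis in the homology of the associated closed surface, and paths from the last white vertex to the other $n-1$. Any two such bases differ by a matrix of determinant $1$. For $v\in V$ let $c_v\in\R^E$ be any path from $v$ to $S$, and put
$$
\epsilon(\Ga):=\operatorname{sign}\det\big((c_v)_{v\in V},z_1,\dots,z_N\big).
$$
This does not depend on the paths $c_v$, and it changes under each of the three moves. If $e\colon a\to b$ and $a$ come first, take $c_a=e+c_b$, with $c_b=0$ for white $b$. Subtracting $c_b$ turns the first column into $e$. The complementary minor is the determinant for $\Ga/e$, so $\epsilon(\Ga)=\epsilon(\Ga/e)$.
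\end{proof}

\subsection{Lemma}\label{red}
{\em The reduced quivers span a subcomplex $\sO_1^{red}\subset\sO_1$, and the inclusion is a quasi-isomorphism.}

\begin{proof}
In a reduced quiver a black vertex with an incoming edge is at least trivalent. So merging two adjacent black vertices gives an at least trivalent one, and $\sO_1^{red}$ is a subcomplex.

Filter by the number of non-passing vertices; this filtration is finite in each degree. The graded differential contracts only edges with a passing end, and all of these are contractible by ($*$). It preserves the {\em core}, the quiver obtained by erasing all passing vertices. The summand with a given core is the space of coinvariants, under the automorphisms of the core, of a tensor product $\bigotimes_e K_e$ over its edges. The complex $K_e$ has a basis $x_0,x_1,\dots$, where $x_j$ is the edge $e$ with $j$ passing vertices on it.

For $j\geq 1$, contracting the $j+1$ edges of $x_j$ gives $x_{j-1}$ with alternating signs. Thus $\p x_j=\pm x_{j-1}$ for even $j$ and $\p x_j=0$ for odd $j$, and $H(K_e)=\K x_0$. If the tail of $e$ is univalent, the first contraction is omitted, the two parities are exchanged, and $K_e$ is acyclic. The homology of the associated graded complex is therefore $\sO_1^{red}$.
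\end{proof}

If $N=0$, then $(g,m,n)=(0,1,1)$. A tree with an edge has two leaves, so the isolated white vertex is the only graph and the only reduced quiver. This gives the extra factor $\K$ in Theorem \ref{main}. From now on $N\geq1$.

\section{\bf Metric ribbon graphs and moduli spaces}

\subsection{The space of metric graphs}
Let $X$ be the set of isomorphism classes of graphs with positive edge lengths. For a graph $G$ put $\oC_G:=\R_{\geq0}^{E}$. Call a point of $\oC_G$ {\em degenerate} if the edges of length zero contain a cycle or a path joining two different white vertices. Define
$$
\phi_G\colon \oC_G^{\,+}\longrightarrow X\cup\{\infty\}
$$
by sending $\infty$ and the degenerate points to $\infty$, and by contracting the edges of length zero at all other points. Give $X\cup\{\infty\}$ the quotient topology. It is built from a point by attaching the finitely many spaces $\oC_G^{\,+}/\Aut G$ along their boundaries. Hence it is compact Hausdorff and equals $X^+$.

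\subsection{Theorem {\rm (Strebel, Mumford, Thurston, Harer)}}\label{strebel}
{\em The space $X$ is homeomorphic to $\cM_{g,m+n}\times\R_{>0}^m$.}

\smallskip

See \cite{St,Ha}, or \cite[Theorem 7.5]{Lo} restricted to the locus where exactly the first $m$ perimeters are positive.

\subsection{Cellular cochains}\label{cell}
A {\em cone decomposition} of $X$ is a finite family of closed convex polyhedral cones $\oC_\alpha$ with interiors $C_\alpha$, finite groups $A_\alpha$ acting linearly on them, and continuous pointed $A_\alpha$-invariant maps $\phi_\alpha\colon\oC_\alpha^{\,+}\to X^+$, such that
\begin{itemize}
\item[(a)] the maps $\phi_\alpha$ induce a bijection $\coprod_\alpha C_\alpha/A_\alpha\to X$;
\item[(b)] each facet of $\oC_\alpha$ is either sent to $\infty$, or is linearly identified with some $\oC_\beta$ so that $\phi_\alpha$ restricts to $\phi_\beta$.
\end{itemize}
Its {\em cellular complex} is spanned by the oriented cones, modulo the groups $A_\alpha$ and the rule that reversing the orientation changes the sign. The boundary of a cone is the sum of its facets of the second kind, oriented by putting an inward vector first.

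As for any cell complex, {\em the dual of the cellular complex computes $H_c^\bu(X)$}. Indeed, by (b) the union $X_k$ of the cells of dimension $\leq k$ is closed. By (a) and properness, $X_k\setminus X_{k-1}$ is homeomorphic to the disjoint union of the $k$-dimensional spaces $C_\alpha/A_\alpha$. Its compactly supported cohomology is $\bigoplus_\alpha H^k_c(C_\alpha)^{A_\alpha}$, concentrated in degree $k$. The connecting maps are read off from the facets, by naturality with respect to the $\phi_\alpha$.

The orthants $\oC_G$ with the groups $\Aut G$ form a cone decomposition. The facet on which $e$ has length zero is $\oC_{G/e}$ if $e$ is contractible, and is degenerate otherwise. An orientation of $\oC_G$ is given by an order on $E$. So {\em the cellular complex of this decomposition is $\sR_0$}.

\section{\bf Cohomology of the oriented gravity properad}

\subsection{Height functions}
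Let $\Ga$ be a reduced quiver. Consider the cone
$$
\oC_\Ga:=\big\{h\colon V\sqcup S\to\R\ \big|\ h|_S=0,\ \ h(a)\geq h(b)\ \text{for every edge}\ a\to b\big\}\subset\R^V .
$$
Since $\Ga$ has no closed directed paths, all these inequalities can be strict at once, and this defines the interior $C_\Ga$. Give each edge $a\to b$ the length $h(a)-h(b)$. Erasing the bivalent sources and forgetting the directions yields a graph $G(\Ga)$, together with a linear map
$$
\lambda\colon\oC_\Ga\longrightarrow\oC_{G(\Ga)}
$$
which records its edge lengths. The map $\lambda$ is proper, because $h$ lies between $0$ and the total length. Hence $\phi_\Ga:=\phi_{G(\Ga)}\circ\lambda$ is a continuous map $\oC_\Ga^{\,+}\to X^+$.

\subsection{Lemma}\label{key}
{\em The maps $\phi_\Ga$ induce a bijection $\coprod_\Ga C_\Ga/\Aut\Ga\to X$, where $\Ga$ runs over the isomorphism classes of reduced quivers.}

\begin{proof}
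We construct the inverse. On a metric graph let $h$ be the distance to $S$. Along an edge of length $\ell$ with ends $u$ and $w$ one has
$$
h(t)=\min\{h(u)+t,\ h(w)+\ell-t\},\qquad 0\leq t\leq\ell .
$$
So $h$ has slope $\pm1$, and it is either monotone on the edge or has a single maximum inside it. Insert a black vertex at each such maximum, and direct all edges so that $h$ decreases. Then there are no closed directed paths and no edge leaves $S$. Every black vertex has an outgoing edge, namely the first edge of a shortest path to $S$. The inserted vertices are bivalent sources and the other black vertices are at least trivalent. We have obtained a reduced quiver $\Ga$ and a point $h\in C_\Ga$, and $\phi_\Ga(h)$ is the given metric graph.

Conversely, take any $h\in C_\Ga$ and extend it linearly over the edges. It vanishes on $S$ and has slope $\pm1$, so it is at most the distance to $S$. From any point $x$ a directed path leads to $S$, and this path has length $h(x)$. Thus $h$ equals the distance to $S$, and the construction above returns $(\Ga,h)$. Both constructions respect isomorphisms.
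\end{proof}

\subsection{Proposition}\label{cones}
{\em The cones $\oC_\Ga$ form a cone decomposition of $X$, and its cellular complex is $\sO_1^{red}$.}

\begin{proof}
Condition (a) is Lemma \ref{key}. Every facet of $\oC_\Ga$ is a face $\{h(a)=h(b)\}$ for some edge $e\colon a\to b$.

If $e$ is not contractible, the path given by ($*$) has length zero on this face. Together with $e$ it forms a cycle or a path joining two different white vertices. So the face is sent to $\infty$.

If $e$ is contractible, the face is $\oC_{\Ga/e}$. On it $\phi_\Ga=\phi_{\Ga/e}$, since the two quivers differ by an edge of length zero. The face has dimension $\#V-1$, so it is a facet, and $e$ is the only edge of length zero on its interior. This proves (b), and shows that the facets of the second kind correspond bijectively to the contractible edges.

Finally, an orientation of $\oC_\Ga\subset\R^V$ is given by an order on $V$. The vector $\p/\p h(a)$ points inward along $\oC_{\Ga/e}$, and the remaining coordinates are those of $\oC_{\Ga/e}$. This is the sign rule in (\ref{d}).
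\end{proof}

\subsection{Proof of the Main Theorem}
By \S\ref{cell}, Proposition \ref{cones} and Lemma \ref{red}, the duals of $\sR_0$ and of $\sO_1$ both compute $H_c^\bu(X)$. By Lemma \ref{shift}, the genus $g$ parts of $\RG_d(m,n)$ and of $\ORG_{d+1}(m,n)$ both have cohomology $H_c^{\bu+dN}(X)$. By Theorem \ref{strebel} this is $H_c^{\bu+dN-m}(\cM_{g,m+n})$. It remains to take the product over $g$. \hfill$\square$

\subsection{Example}
Let $G$ be a tripod with three white leaves, so that $C_G=\R^3_{>0}$. An edge is directed towards its leaf if its length is minimal, and it carries a bivalent source otherwise. So $C_G$ is cut into three chambers, three walls and one ray, whose quivers have $3$, $2$ and $1$ black vertices respectively.

\subsection{On the properadic meaning of the subdivision}\label{F}
The rest of the paper proves Proposition \ref{properad}; it is not used in Theorem \ref{main}. Recall that a properadic composition substitutes boundaries of one generator into white vertices of another. It reattaches the loose half-edges to the corners of these boundaries in all ways compatible with the cyclic orders, and concatenates the numberings.

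Call a reduced quiver a {\em forest quiver} if each black vertex is a bivalent source or has exactly one outgoing edge. Put $F(\Ga):=G(\Ga)$ for forest quivers, and $F(\Ga):=0$ for all other reduced quivers. To fix the sign, write the numbering of $\Ga$ as a graded commutative product of blocks, each made of a black vertex and its outgoing edges, and apply the degree-preserving rule
\begin{equation}\label{blocks}
v\cdot e\ \longmapsto\ v\cdot e,\qquad\qquad s\cdot e'\cdot e''\ \longmapsto\ \hat e .
\end{equation}
Here $s$ is a bivalent source, and $\hat e$ is the edge of $G(\Ga)$ running from the head of $e'$ to the head of $e''$.

\begin{proof}[Proof of Proposition \ref{properad}]
{\em The inclusion.} The non-reduced quivers also span a subcomplex of $\sO_1$. Indeed, a univalent black vertex survives every contraction in (\ref{d}). In the absence of such vertices, a reduced term can only come from the two edges at a unique passing vertex, and these two terms cancel. So $\sO_1^{red}$ is a direct summand. By Lemmas \ref{shift} and \ref{red}, the span of the reduced quivers is closed under $\delta$ and carries all the cohomology. It is closed under compositions, since these only add incoming edges to black vertices.

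\smallskip

{\em $F$ is a quasi-isomorphism.} For $N=0$ this is clear, so let $N\geq1$, and suppose first that $d=0$. By Lemma \ref{key} the cones $\lambda(C_\Ga)$ subdivide the orthants $C_G$. The identity of $X$ therefore induces a quasi-isomorphism of cellular complexes, which sends $G$ to the sum of the cones of full dimension in $C_G$. Its transpose sends $\Ga$ to $\pm G(\Ga)$ if $\#V(\Ga)=\#E(G(\Ga))$, and to zero otherwise.

If $\Ga$ has $r$ bivalent sources, then $\#E(G(\Ga))=\#V(\Ga)+N-r$. Also $N=\sum_{v\in V}(\mathrm{out}(v)-1)$, where $\mathrm{out}(v)$ is the number of outgoing edges. So the dimensions agree exactly for forest quivers, and then $r=N$. In that case (\ref{blocks}) matches the black vertices of $\Ga$ with the edges of $G(\Ga)$. With vertices ordered by height, the matrix of $\lambda$ is triangular with diagonal entries $1$ and $2$. Thus $\lambda$ preserves orientations, and the transpose is $F$.

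For even $d$ nothing changes. For odd $d$, list the blocks of the bivalent sources $s_1,\dots,s_N$ last. In $\R^{E(\Ga)}$ replace the basis vectors $e'_1,e''_1,\dots,e'_N,e''_N$ by $e'_1,\dots,e'_N,\hat e_1,\dots,\hat e_N$, where $\hat e_j=e''_j-e'_j$. This change has determinant $(-1)^{N(N-1)/2}$. Compute $\epsilon(\Ga)$ using directed paths $c_v$, with $c_{s_j}$ starting along $e'_j$. The only nonzero entry in the row $e'_j$ is then a diagonal $1$, in the column $c_{s_j}$. Deleting these rows and columns leaves the determinant for $G(\Ga)$, so $\epsilon(\Ga)=(-1)^{N(N-1)/2}\epsilon(G(\Ga))$. Hence Lemma \ref{shift} identifies $F$ with the map for $d=0$, up to a sign depending only on $N$.

\smallskip

{\em $F$ preserves compositions.} Substitute boundaries of $\Ga_2$ into white vertices of $\Ga_1$. Every black vertex keeps its outgoing edges. So a term of the composition is a forest quiver if and only if $\Ga_1$ and $\Ga_2$ are forest quivers and no edge is attached to a bivalent source of $\Ga_2$. The corners of $\Ga_2$ which remain available are exactly the corners of $G(\Ga_2)$. These terms therefore correspond bijectively to the terms in the composition of $G(\Ga_1)$ and $G(\Ga_2)$. The signs agree because (\ref{blocks}) is applied block by block.
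\end{proof}

\end{document}
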